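\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{cite}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\limp}{\Rightarrow}
\newcommand{\dpi}{\mathrm{\Pi}}
\newcommand{\Sig}{\mathrm{\Sigma}}
\newcommand{\tp}{\:\mathsf{tp}}
\newcommand{\ctx}{\:\mathsf{ctx}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\cu}{\mathsf{u}}
\newcommand{\inh}{\mathsf{inh}}
\newcommand{\tg}{\mathsf{tag}}
\newcommand{\cpi}{\mathsf{pi}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\ubx}{\mathsf{unbox}}
\newcommand{\when}{\mathsf{when}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\lo}{\vartriangleright}
\newcommand{\ex}{\blacktriangleright}
\newcommand{\fo}{\rightsquigarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Ax}{\mathsf{Ax}}
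\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\inj}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\ty}{\mathit{ty}}
\newcommand{\Ne}{\mathit{Ne}}
\newcommand{\rn}[1]{\,\text{\scriptsize #1}}
\newcommand{\elem}{\mathsf{elem}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\lst}{\mathsf{lst}}
\newcommand{\zro}{\mathsf{0}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\plus}{\mathsf{plus}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\map}{\mathsf{map}}

\begin{document}

\title{A Sound and Complete Translation from Classical Dependent Type
  Theory to HOL without Typing Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{From Classical Dependent Type Theory to HOL}
\institute{}
\maketitle

\begin{abstract}
  Automated provers reach dependent type theory through translations
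  into simpler logics. Existing shallow translations either treat a
  language without universes, such as dependently-typed higher-order
  logic (DHOL), or give up soundness or completeness. We present a
  shallow translation into monomorphic higher-order logic (HOL) with
  choice which is sound and complete for classical type theory with
  impredicative propositions, infinitely many universes, and arbitrary
  constants and computation rules. This covers inductive families with
  large elimination and quotients, hence the logic of Lean in
  annotated form, both with and without equality reflection. Equality
  is translated to equality. There are no partial equivalence
  relations and no typing predicates: a quantifier is guarded only by
  the condition that its type is nonempty. As a consequence, the
  existing superposition and tableau calculi for HOL become complete
  for dependent type theory. They use simply typed unification and
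  never check a dependent type during proof search.
  \keywords{Dependent Types \and Higher-Order Logic \and Type Encodings}
\end{abstract}

\section{Introduction}
\label{sec:intro}

When types may mention terms, the lists of length $n$ or the monoid
structures on a carrier $M$ form types of their own. This convenience
is paid for in automation. The strongest automated theorem provers
work in first-order logic or in simply typed higher-order logic (HOL),
and a dependently typed problem must be translated before they can be
applied.

For dependently-typed higher-order logic (DHOL), Rothgang et
al.~\cite{RRB23} erase the term arguments of types and attach a
partial equivalence relation (PER) to each type. The PER replaces
equality and guards every quantifier. This method has been extended to
refinement and quotient types \cite{RR25}, choice \cite{RBK24} and
rank-1 polymorphism \cite{RKR26}, but not to universes. Niederhauser,
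Brown and Kaliszyk \cite{NBK24} found it to be costly: their prover
solves 7 of 34 problems through the erasure and all of them with
native tableau rules. Those rules, however, are ground and are
incomplete on their own. Their authors doubt that unification is
available for DHOL, because it would have to cope with an undecidable
equality of types.

The broader question is whether the calculi of modern provers can be
made complete for the type theories in which mathematics is actually
formalized. So far, translations for these theories have sacrificed
one direction or both. The translation of CoqHammer \cite{CK18} is
neither sound nor complete, and its theoretical core \cite{C18} is
sound but incomplete. The same holds for the monomorphization of
Lean-auto \cite{QCBA25}, and more recent tools for Lean also work on
fragments \cite{BK26,HZG26}. Complete methods for type inhabitation
exist \cite{D93,NA26}, but they search for proof terms directly with
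dependently typed unification.

This paper answers the question for classical type theories. We
consider a calculus of constructions with universes, over any
signature of constants and computation rules that provides
extensionality and choice. We translate the signature into a set of
HOL axioms and each closed type $A$ into a HOL formula $\varphi$. Our
main result (Theorems~\ref{thm:sound} and~\ref{thm:complete}) is that
\emph{$A$ is inhabited if and only if $\varphi$ follows from the
  axioms}. It holds for the intensional and for the extensional
theory. The translation is shallow: equality, implication and
quantification become their HOL counterparts. So do abstraction and
application, except where a function must be stored as an individual.
To our knowledge, this is the first sound and complete shallow
translation of a type theory with universes and inductive types into
HOL.

The idea is to regard a nonempty type as a retract of a single domain
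of individuals. Each constant is made to retract its own arguments, so
a variable may range over all individuals and needs no guard. An
explicit retraction, called a \emph{tag}, remains only where no
constant does the job. For soundness, we interpret HOL inside the type
theory, in a universe above those which a given HOL proof mentions.

Several ingredients have a history. Types as retracts are due to Scott
\cite{S76}, and functions which coerce their arguments to avoid type
hypotheses are used in ACL2 \cite{SD15}. The closest work is that of
Blanchette et al.~\cite{BBPS16}, who prove sparse type tags sound and
complete for polymorphic first-order logic, where types are nonempty
and do not depend on terms. Nonemptiness conditions appear in the
prover Duper \cite{CQBA24}. Our auxiliary encoding is in the style of
logical frameworks \cite{CD07,BV26}, and the passage between it and
HOL functions follows Leroy's boxing \cite{L92}. An early translation
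of dependent types into HOL is \cite{JM93}.

Section~\ref{sec:prelim} fixes the two logics.
Section~\ref{sec:translation} defines the translation and proves it
sound and complete. Section~\ref{sec:consequences} draws the
consequences for proof search and for equality reflection, and
Section~\ref{sec:case} revisits the case study of \cite{NBK24}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{HOL}

Simple types $\sigma,\rho$ are built with $\to$ from base types, among
them the booleans $o$ and the individuals $\iota$. Terms are simply
typed lambda-terms with the usual connectives, equality, quantifiers
and a choice operator. Provability includes functional and boolean
extensionality and the axiom of choice. A \emph{model} $M$ is a Henkin
model with domains $M_\sigma$. We use Henkin's theorem \cite{H50}: a
sentence is provable from a set of sentences if and only if it holds
in all models of the set. When $M$ is fixed, we write constants for
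their values.

Choose a closed default term of each simple type. The term
$\when\:\varphi\:u$ equals $u$ if $\varphi$ holds and equals the
default otherwise. It is definable with the choice operator.

\subsection{Type Theory}

Terms and contexts are given by the following grammar, where the
\emph{levels} $i,j$ are natural numbers.
\begin{align*}
  s,t,A,B &::= x \mid c \mid \Un_i \mid \dpi^{ij} x\colon A.B \mid
    \lambda^{ij}_{x:A.B}\, x.t \mid s \at^{ij}_{x:A.B} t \mid s =^i_A t \\
  \Gamma,\Delta &::= \cdot \mid \Gamma, x :_i A
\end{align*}
The sort $\Un_0$ contains the propositions. Abstractions and
applications are annotated with their function type, as is customary
in the presence of equality reflection \cite{WST19}. Throughout the
paper, $\dpi$ alone stands for $\dpi^{ij} x\colon A.B$, the terms
$\lambda x.t$ and $s \at t$ are annotated with this type, and
\[ k = 0 \text{ if } j = 0, \qquad k = \max(i,j) \text{ otherwise.} \]

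The judgment $\Gamma \vdash t :_i A$ says that $t$ has the type $A$ of
level $i$, and $\Gamma \vdash A \tp_i$ abbreviates
$\Gamma \vdash A :_{i+1} \Un_i$. Every type is considered together
with a level, which we suppress when it is clear. The rules are in
Figure~\ref{fig:tt}. We have omitted the rules which make $\equiv$ an
equivalence relation, convert its type, and make it a congruence for
all term formers, annotations included. Every rule for $\equiv$ has
the typing of its two sides as additional premises. The
\emph{extensional} theory has the rule reflect and the
\emph{intensional} theory does not. Unless stated otherwise, we work
in either one. We use weakening, substitution and the well-formedness
of the type of a term without mention.

\begin{figure}[t]
  \small
  \addtolength{\jot}{.7ex}
  \begin{gather*}
    \frac{}{\vdash \cdot \ctx}
    \qquad
    \frac{\Gamma \vdash A \tp_i}{\vdash \Gamma, x :_i A \ctx}
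    \qquad
    \frac{\vdash \Gamma \ctx \quad h :_i A \in \Sig,\Gamma}{\Gamma \vdash h :_i A}\rn{lookup}
    \qquad
    \frac{\vdash \Gamma \ctx}{\Gamma \vdash \Un_i \tp_{i+1}}\rn{sort}
    \\
    \frac{\mathcal{F}}{\Gamma \vdash \dpi \tp_k}\rn{pi}
    \quad\;
    \frac{\mathcal{F} \quad \Gamma, x :_i A \vdash t :_j B}{\Gamma \vdash \lambda x.t :_k \dpi}\rn{lambda}
    \quad\;
    \frac{\mathcal{F} \quad \Gamma \vdash s :_k \dpi \quad \Gamma \vdash t :_i A}
         {\Gamma \vdash s \at t :_j B[x/t]}\rn{appl}
    \\
    \frac{\Gamma \vdash A \tp_i \quad \Gamma \vdash s :_i A \quad \Gamma \vdash t :_i A}
         {\Gamma \vdash (s =^i_A t) \tp_0}\rn{=type}
    \quad\;
    \frac{\Gamma \vdash t :_i A \quad \Gamma \vdash A \equiv B :_{i+1} \Un_i}
         {\Gamma \vdash t :_i B}\rn{conv}
    \\
    \frac{\mathcal{F} \quad \Gamma, x :_i A \vdash s :_j B \quad \Gamma \vdash t :_i A}
         {\Gamma \vdash (\lambda x.s) \at t \equiv s[x/t] :_j B[x/t]}\rn{beta}
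    \qquad
    \frac{\mathcal{F} \quad \Gamma \vdash s :_k \dpi}
         {\Gamma \vdash s \equiv \lambda x.\, s \at x :_k \dpi}\rn{eta}
    \\
    \frac{\Gamma \vdash s :_0 A \quad \Gamma \vdash t :_0 A}{\Gamma \vdash s \equiv t :_0 A}\rn{irrel}
    \qquad
    \frac{\Gamma \vdash p :_0 (s =^i_A t)}{\Gamma \vdash s \equiv t :_i A}\rn{reflect}
    \\
    \frac{(\Delta;\, l \equiv r :_i A) \in \Sig \qquad
          \Gamma \vdash y\theta :_m D\theta \text{ for all } y :_m D \in \Delta}
         {\Gamma \vdash l\theta \equiv r\theta :_i A\theta}\rn{eqn}
  \end{gather*}
  \caption{Rules of the type theory. $\mathcal{F}$ stands for the
    premises $\Gamma \vdash A \tp_i$ and
    $\Gamma, x :_i A \vdash B \tp_j$.}
  \label{fig:tt}
\end{figure}

A \emph{signature} $\Sig$ is a finite or infinite sequence of
declarations $c :_i C$ and equations $(\Delta;\, l \equiv r :_i A)$.
Each item must be well-formed over its predecessors: we require
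$\vdash C \tp_i$ for a declaration, and $\Delta \vdash l :_i A$ and
$\Delta \vdash r :_i A$ for an equation. An axiom is a constant whose
type is a proposition. The connectives and $\exists$ have their
impredicative definitions, and $\Ne\:A$ is the proposition
$\exists x\colon A.\top$.

\begin{definition}
  A signature is \emph{classical} if it provides closed terms for the
  following, at all levels:
  \begin{itemize}
  \item reflexivity of $=$, and transport from $B\:s$ to $B\:t$ along
    a proof of $s =_A t$ for $B\colon A \to \Un_j$, with a proof that
    transport along reflexivity is the identity;
  \item functional and propositional extensionality;
  \item a function which takes $A\colon\Un_i$, $p\colon A \to \Un_0$
    and a proof of $\exists x\colon A.\,p\:x$ to an element of $A$,
    with a proof that this element satisfies $p$.
  \end{itemize}
\end{definition}

Excluded middle then follows by Diaconescu's argument \cite{D75}. With
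choice, we can also define elements of any type by cases on a
proposition.

\begin{example}
  \label{exa:lean}
  Let $\Sig$ list all instances, at concrete levels, of Lean's
  inductive families with their constructors and recursors, its
  quotients, definitions and axioms, and let the computation rules be
  equations. This signature is classical, and the intensional theory
  over it is an annotated presentation of the type theory of Lean
  \cite{C19}. A DHOL theory gives a signature of the extensional
  theory: read $o$ as $\Un_0$, $\mathsf{tp}$ as $\Un_1$, and both
  $\forall$ and the dependent implication as $\dpi$.
\end{example}

\section{The Translation}
\label{sec:translation}

\subsection{Core Axioms}

Fix a signature $\Sig$ and a set of \emph{simple base types} $\kappa$,
which are to become base types of HOL. This set contains $\Un_0$,
which becomes $o$. It may further contain constants $\kappa$ of type
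$\Un_i$ with $i \geq 1$ that are inhabited by a closed term. Types,
and the elements of all other types, can be represented by
individuals. For this we use the HOL constants
\begin{align*}
  \star,\cu_i &\colon \iota &
  \inh_i &\colon \iota \to o &
  \cpi_{ij} &\colon \iota \to (\iota\to\iota) \to \iota \\
  \bx_\kappa &\colon \kappa \to \iota &
  \tg_i &\colon \iota \to \iota \to \iota &
  \lam_{ij} &\colon \iota \to (\iota\to\iota) \to (\iota\to\iota) \to \iota \\
  \ubx_\kappa &\colon \iota \to \kappa & & &
  \ap_{ij} &\colon \iota \to (\iota\to\iota) \to \iota \to \iota \to \iota
\end{align*}
where $\ubx_o$ is another name for $\inh_0$. The formula $\inh_i\:a$
says that the type $a$ of level $i$ is nonempty, and $\tg_i\:a$
retracts the individuals onto this type. The individual $\cu_i$
represents $\Un_i$, and $\star$ represents all proofs. We write
$\hat\kappa\colon\iota$ for the constant that represents $\kappa$, so
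$\hat{o}$ is $\cu_0$. The subscripts $ij$ are omitted from now on.

The \emph{core axioms} are the universal closures of the formulas in
Figure~\ref{fig:core}, for all $i$, $j$ and $\kappa$. Axioms (C6)--(C8)
say that $\cpi$, $\lam$ and $\ap$ retract their arguments and results.
The last two are $\beta$ and $\eta$.

\begin{figure}[t]
  \small
  \begin{gather*}
    x' := \tg_i\:a\:x \qquad a^\circ := \tg_{i+1}\:\cu_i\:a \qquad P := \cpi\:a\:b \\
    b^\circ := \lambda x.\,\when\:(\inh_i\:a)\:(\tg_{j+1}\:\cu_j\:(b\:x'))
    \qquad
    f^\circ := \lambda x.\,\when\:(\inh_i\:a)\:(\tg_j\:(b\:x')\:(f\:x'))
  \end{gather*}
  \begin{align*}
    &\tg_i\:a\:x' = x' \qquad \tg_0\:a\:x = \star \tag{C1}\\
    &\tg_i\:a^\circ = \tg_i\:a \qquad \inh_i\:a^\circ = \inh_i\:a \tag{C2}\\
    &\inh_{i+1}\:\cu_i \qquad \tg_{i+2}\:\cu_{i+1}\:\cu_i = \cu_i \tag{C3}\\
    &\inh_i\:\hat\kappa \qquad \ubx_\kappa\,(\bx_\kappa\,y) = y \qquad
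     \bx_\kappa\,(\ubx_\kappa\,x) = \tg_i\:\hat\kappa\:x \tag{C4}\\
    &\inh_k\:P = (\inh_i\:a \limp \forall x.\:\inh_j\:(b\:x')) \tag{C5}\\
    &P = \tg_{k+1}\:\cu_k\:(\cpi\:a^\circ\:b^\circ) \tag{C6}\\
    &\lam\:a\:b\:f = \tg_k\:P\:(\lam\:a^\circ\:b^\circ\:f^\circ) \tag{C7}\\
    &\inh_k\:P \limp \inh_i\:a \limp
     \ap\:a\:b\:g\:x = \tg_j\:(b\:x')\:(\ap\:a^\circ\:b^\circ\:(\tg_k\:P\:g)\:x') \tag{C8}\\
    &\inh_k\:P \limp \inh_i\:a \limp
     \ap\:a\:b\:(\lam\:a\:b\:f)\:x = \tg_j\:(b\:x')\:(f\:x') \tag{C9}\\
    &\lam\:a\:b\:(\ap\:a\:b\:g) = \tg_k\:P\:g \tag{C10}
  \end{align*}
  \caption{Core axioms. In (C4), $i$ is the level of $\kappa$.}
  \label{fig:core}
\end{figure}

\subsection{Rules}

\begin{definition}
  The simple type $\iota$ \emph{fits} every type, a simple base type
  fits itself, and $\sigma \to \rho$ fits $\dpi x\colon A.B$ if
  $\sigma$ fits $A$ and $\rho$ fits $B$.
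\end{definition}

Fitting is preserved by substitution. Each constant $c$ and each
variable $x$ is given a simple type $\sigma_c$ or $\sigma_x$ which
fits its declared type. The choice is free. In practice one takes
$\iota$ for proofs and otherwise keeps all arrows. The constant $c$
becomes a HOL constant $\hat{c}\colon\sigma_c$.

For a term $t$ of type $A$ and a simple type $\sigma$ which fits $A$,
there are two judgments. A \emph{loose} translation
$t \lo_{\sigma,A} u$ is a HOL term $u\colon\sigma$ which yields $t$
after retraction. An \emph{exact} translation $t \ex_{\sigma,A} u$ is
the canonical representative of $t$. A third judgment $A \fo \varphi$
provides a formula which says that $A$ is inhabited. For a
proposition, this is its truth.

The rules are in Figure~\ref{fig:rules}. Contexts are implicit: a
premise about $B$ or about the body of an abstraction lives in the
context extended by $x :_i A$. Each rule has the side condition that
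its source terms are well-typed with the displayed types, and that
$\mathcal{F}$ holds if it involves $\dpi$. There is one more rule,
$\mathrm{(def)}$. It replaces the source term of any of the three
judgments by a definitionally equal term, and it does the same for $A$
in $\lo_{\iota,A}$ and $\ex_{\iota,A}$.

\begin{figure}[t]
  \small
  \addtolength{\jot}{.7ex}
  \begin{gather*}
    \frac{c\colon C \in \Sig}{c \ex_{\sigma_c,C} \hat{c}}\rn{(const)}
    \qquad
    \frac{x\colon A \in \Gamma}{x \lo_{\sigma_x,A} x}\rn{(var)}
    \qquad
    \frac{A \text{ has level } 0}{t \ex_{\iota,A} \star}\rn{(proof)}
    \\
    \frac{s \ex_{\sigma\to\rho,\dpi} u \quad t \lo_{\sigma,A} v}
         {s \at t \ex_{\rho,B[x/t]} u\:v}\rn{(app$\ex$)}
    \qquad
    \frac{s \lo_{\sigma\to\rho,\dpi} u \quad t \ex_{\sigma,A} v}
         {s \at t \lo_{\rho,B[x/t]} u\:v}\rn{(app$\lo$)}
    \\
    \frac{t \ex_{\rho,B} u \quad A \fo \varphi}
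         {\lambda x.t \ex_{\sigma_x\to\rho,\dpi} \lambda x.\,\when\:\varphi\:u}\rn{(abs$\ex$)}
    \qquad
    \frac{t \lo_{\rho,B} u}{\lambda x.t \lo_{\sigma_x\to\rho,\dpi} \lambda x.u}\rn{(abs$\lo$)}
    \\
    \frac{t \ex_{\sigma,A} u}{t \lo_{\sigma,A} u}\rn{(weak)}
    \qquad
    \frac{t \lo_{\kappa,\kappa} u}{t \ex_{\kappa,\kappa} u}\rn{(base)}
    \qquad
    \frac{t \lo_{\iota,A} u \quad A \lo_{\iota,\Un_i} a}{t \ex_{\iota,A} \tg_i\:a\:u}\rn{(tag)}
    \\
    \frac{A \fo \varphi \quad B \fo \psi}
         {\dpi \fo (\varphi \limp \forall x\colon\sigma_x.\,\psi)}\rn{(all)}
    \qquad
    \frac{s \ex_{\sigma,A} u \quad t \ex_{\sigma,A} v}{(s =_A t) \fo (u = v)}\rn{(eq)}
    \qquad
    \frac{A \lo_{\iota,\Un_i} a}{A \fo \inh_i\:a}\rn{(atom)}
    \\
    \frac{A \ex_{o,\Un_0} \varphi}{A \fo \varphi}\rn{(prop)}
    \qquad
    \frac{A \fo \varphi}{A \ex_{o,\Un_0} \varphi}\rn{(prop)}
    \qquad
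    \frac{\Gamma \vdash t :_i A}{A \fo \top}\rn{(known)}
    \\[1ex]
    \frac{}{\Un_i \ex_{\iota,\Un_{i+1}} \cu_i}\rn{(sort)}
    \qquad
    \frac{t \lo_{\kappa,\kappa} u}{t \ex_{\iota,\kappa} \bx_\kappa\,u}\rn{(box)}
    \qquad
    \frac{t \lo_{\iota,\kappa} u}{t \ex_{\kappa,\kappa} \ubx_\kappa\,u}\rn{(unbox)}
    \\
    \frac{\mathcal{G}}{\dpi \ex_{\iota,\Un_k} \cpi\:a\:(\lambda x.b)}\rn{(pi)}
    \qquad
    \frac{\mathcal{G} \quad t \lo_{\iota,B} u}
         {\lambda x.t \ex_{\iota,\dpi} \lam\:a\:(\lambda x.b)\:(\lambda x.u)}\rn{(lam)}
    \\
    \frac{\mathcal{G} \quad s \lo_{\iota,\dpi} u \quad t \lo_{\iota,A} v}
         {s \at t \ex_{\iota,B[x/t]} \ap\:a\:(\lambda x.b)\:u\:v}\rn{(ap)}
  \end{gather*}
  \caption{Translation rules. $\mathcal{G}$ stands for
    $\sigma_x = \iota$ and the premises $A \lo_{\iota,\Un_i} a$ and
    $B \lo_{\iota,\Un_j} b$. The last six rules are the boxing rules.}
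  \label{fig:rules}
\end{figure}

The two rules for application are dual: a constant takes loose
arguments and returns an exact result, while a variable takes exact
arguments and returns a loose result. Hence, in a $\beta$-normal
$\eta$-long formula, a tag is needed only on a term of simple type
$\iota$ which is headed by a variable and which is, possibly below
abstractions, a side of an equation or an argument of a variable. The
guard $\varphi$ in (all) does not contain $x$. The boxing rules are
needed only if a sort or a function type is itself used as a term, or
if the simple type of a term differs from the one its position
demands. We drop guards $\top$, occurrences of $\when\:\top$ and
vacuous quantifiers. A HOL problem whose base types are declared
simple can then be translated to itself, up to $\eta$.

\begin{definition}
  \label{def:ax}
  The set $\Ax(\Sig)$ consists of the core axioms and the following
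  sentences. For each item of $\Sig$, the translations are chosen
  arbitrarily among those derivable over its predecessors.
  \begin{itemize}
  \item For a declaration $c :_i C$, a sentence $\varphi$ with
    $C \fo \varphi$, and the \emph{typing axiom}
    $\hat{c} = u[x/\hat{c}]$, where $x \ex_{\sigma_c,C} u$ in the
    context $x :_i C$ with $\sigma_x = \sigma_c$.
  \item For an equation $(\Delta;\, l \equiv r :_i A)$, a sentence
    $\varphi$ with $(\dpi\Delta.\: l =_A r) \fo \varphi$.
  \end{itemize}
\end{definition}

For example, let $c$ have type
$\dpi x_1\colon A_1 \dots \dpi x_n\colon A_n.B$ with inhabited $A_m$,
and let $\sigma_c$ be $\iota \to \dots \to \iota$. By $\eta$-expanding
$x$, we obtain a typing axiom which amounts to
\[ \hat{c}\:x_1 \dots x_n =
   \tg\:b\:(\hat{c}\:(\tg\:a_1\:x_1) \dots (\tg\:a_n\:x_n)), \]
where $a_m$ and $b$ are loose translations of $A_m$ and $B$.

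\begin{lemma}
  \label{lem:exists}
  For every choice of the simple types of constants and variables,
  every well-typed term has an exact translation at every simple type
  that fits its type, and every type $A$ has a formula $\varphi$ with
  $A \fo \varphi$.
\end{lemma}

\begin{proof}
  Call a term \emph{ready} if its constants and free variables have
  loose translations at $\iota$. A ready term has a loose translation
  at $\iota$. This follows by induction on its typing derivation,
  giving the simple type $\iota$ to bound variables and using (sort),
  (pi), (lam), (ap) and (def). For an equation we use (tag), (eq),
  (prop) and (box). In particular, (atom) applies to every ready type.

  Next, let $t$ have a ready type which $\sigma$ fits. We claim that
  (a) a loose translation of $t$ at $\iota$ yields an exact one at
  $\sigma$, and (b) a loose translation at $\sigma$ yields one at
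  $\iota$. We use induction on $\sigma$. The base cases are (tag),
  (unbox) and (box). Consider $\sigma \to \rho$ and the type $\dpi$.
  For (a), let $\sigma_x = \sigma$. By (b) for $\sigma$, the variable
  $x$ is ready, and so is $B$. Translate $t \at x$ by (ap), apply (a)
  for $\rho$, and then (abs$\ex$). For (b), let $\sigma_x = \iota$. By
  (a) for $\sigma$ and (app$\lo$), the term $t \at x$ has a loose
  translation at $\rho$. Apply (b) for $\rho$ and then (lam). In both
  cases we conclude by (def) and eta.

  By (b) and induction along the signature and the context, all terms
  are ready. The lemma now follows from (a). \qed
\end{proof}

This proof computes a translation from typing derivations. It does not
use (known), which is an optional simplification.

\subsection{An Auxiliary Encoding}

We compare the translation with an encoding $[t]$ in which every term
is an individual. It serves only as a device in the proofs. Variables
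have type $\iota$ in it, and each $c$ has a new constant
$c^\flat\colon\iota$.
\begin{align*}
  [x] &= x & [\dpi] &= \cpi\:[A]\:(\lambda x.[B]) \\
  [c] &= c^\flat & [\lambda x.t] &= \lam\:[A]\:(\lambda x.[B])\:(\lambda x.[t]) \\
  [\Un_i] &= \cu_i & [s \at t] &= \ap\:[A]\:(\lambda x.[B])\:[s]\:[t] \\
  & & [s =_A t] &= \bx_o\,([s] = [t])
\end{align*}
If $\sigma$ fits the type $A$ of level $i$, we define HOL terms
$\up_{\sigma,A}\colon \sigma \to \iota$ and
$\dn_{\sigma,A}\colon \iota \to \sigma$ by recursion on $\sigma$:
\begin{gather*}
  \up_{\iota,A} = \tg_i\:[A] \qquad \dn_{\iota,A} = \lambda x.x \qquad
  \up_{\kappa,\kappa} = \bx_\kappa \qquad \dn_{\kappa,\kappa} = \ubx_\kappa \\
  \up_{\sigma\to\rho,\dpi} = \lambda f.\:\lam\:[A]\:(\lambda x.[B])\:
    (\lambda x.\,\up_{\rho,B}\,(f\:(\dn_{\sigma,A}\,x))) \\
  \dn_{\sigma\to\rho,\dpi} = \lambda g\,y.\:\when\:(\inh_i\:[A])\:
    \bigl((\lambda x.\,\dn_{\rho,B}\,(\ap\:[A]\:(\lambda x.[B])\:g\:x))\:(\up_{\sigma,A}\,y)\bigr)
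\end{gather*}
All of these commute with substitution. For instance,
$[s[x/t]] = [s][x/[t]]$ and
$\up_{\rho,B[x/t]} = \up_{\rho,B}[x/[t]]$.

\begin{definition}
  For an initial segment $\Sig'$ of $\Sig$, the set $\Enc(\Sig')$
  consists of the core axioms, the sentences
  \[ \inh_i\:[C] \qquad \tg_i\:[C]\:c^\flat = c^\flat \qquad
     \hat{c} = \dn_{\sigma_c,C}\,c^\flat \]
  for each declaration $c :_i C$ in $\Sig'$, and
  $\inh_0\:[\dpi\Delta.\: l =_A r]$ for each equation in $\Sig'$.
\end{definition}

In the next four lemmas, $M$ is a model of $\Enc(\Sig')$ and all
source expressions and derivations are over $\Sig'$. Note that
$[\kappa] = \hat\kappa$ holds in $M$. For $a \in M_\iota$, let
\[ E_i(a) = \{ e \in M_\iota \mid \inh_i\:a \text{ and } \tg_i\:a\:e = e \}. \]
By (C1), this set is nonempty exactly if $\inh_i\:a$ holds, and then
$\tg_i\:a$ maps $M_\iota$ onto it. We call two pairs $(a,b)$ and
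$(a_1,b_1)$ in $M_\iota \times M_{\iota\to\iota}$ \emph{similar} if
$a^\circ = a_1^\circ$ and
$\tg_{j+1}\:\cu_j\:(b\:e) = \tg_{j+1}\:\cu_j\:(b_1\:e)$ for all
$e \in E_i(a)$.

\begin{lemma}
  \label{lem:similar}
  Let $(a,b)$ and $(a_1,b_1)$ be similar and $P = \cpi\:a\:b$.
  \begin{enumerate}
  \item We have $\cpi\:a_1\:b_1 = P \in E_{k+1}(\cu_k)$. The set
    $E_k(P)$ is nonempty if and only if $E_j(b\:e)$ is nonempty for
    all $e \in E_i(a)$.
  \item If $\tg_j\:(b\:e)\:(f\:e) = \tg_j\:(b\:e)\:(f_1\:e)$ for all
    $e \in E_i(a)$, then $\lam\:a_1\:b_1\:f_1 = \lam\:a\:b\:f$. This
    value lies in $E_k(P)$ if $E_k(P)$ is nonempty.
  \item If $\tg_k\:P\:g_1 = g \in E_k(P)$ and
    $\tg_i\:a\:e_1 = e \in E_i(a)$, then
    $\ap\:a_1\:b_1\:g_1\:e_1 = \ap\:a\:b\:g\:e \in E_j(b\:e)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By (C2), the functions $\tg_i$ and $\inh_i$ agree on $a$ and $a_1$,
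  and $\tg_j$ and $\inh_j$ agree on $b\:e$ and $b_1\:e$ for
  $e \in E_i(a)$. By extensionality, $b^\circ = b_1^\circ$, and in the
  second item also $f^\circ = f_1^\circ$. So the right-hand sides of
  (C6), (C7) and (C8) have the same value for both pairs. They are
  fixed points of the respective tags by (C1). The statements about
  nonemptiness are (C3) and (C5). \qed
\end{proof}

We write $u\gamma$ for the value of a HOL term $u$ under an assignment
$\gamma$. When $\dpi$ and $\gamma$ are given, the following proofs use
\[ a = [A]\gamma, \qquad b = (\lambda x.[B])\gamma, \qquad P = \cpi\:a\:b. \]

\begin{lemma}
  \label{lem:retract}
  Let $\sigma$ fit $A$, let $\gamma$ be any assignment, and let $\up$
  and $\dn$ be the values of $\up_{\sigma,A}$ and $\dn_{\sigma,A}$
  under $\gamma$. If $E = E_i([A]\gamma)$ is nonempty, then $\up$ maps
  $M_\sigma$ into $E$, and $\up(\dn e) = e$ for all $e \in E$.
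\end{lemma}

\begin{proof}
  We use induction on $\sigma$. For $\iota$ the claim is (C1), and for
  $\kappa$ it follows from (C4). Consider $\sigma \to \rho$ and
  $\dpi$. The map $\up$ lands in $E_k(P)$ by
  Lemma~\ref{lem:similar}(2). Let $g \in E_k(P)$. Then
  $\up(\dn g) = \lam\:a\:b\:f$, where for $e \in E_i(a)$ the induction
  hypothesis for $\sigma$ gives
  \[ f\:e = \up_{\rho,B}(\dn_{\rho,B}(\ap\:a\:b\:g\:e)) \]
  under $\gamma[x \mapsto e]$. Since $\ap\:a\:b\:g\:e \in E_j(b\:e)$,
  the hypothesis for $\rho$ gives $f\:e = \ap\:a\:b\:g\:e$. By
  Lemma~\ref{lem:similar}(2) and (C10),
  $\lam\:a\:b\:f = \lam\:a\:b\:(\ap\:a\:b\:g) = g$. \qed
\end{proof}

An assignment $\gamma$ \emph{satisfies} $\Gamma$ if
$\gamma(x) \in E_i([A]\gamma)$ for all $x :_i A$ in $\Gamma$.

\begin{lemma}
  \label{lem:valid}
  Let $\gamma$ satisfy $\Gamma$. If $\Gamma \vdash t :_i A$, then
  $[t]\gamma \in E_i([A]\gamma)$. If $\Gamma \vdash s \equiv t :_i A$,
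  then $[s]\gamma = [t]\gamma \in E_i([A]\gamma)$.
\end{lemma}

\begin{proof}
  We use induction on the derivation, for all $\gamma$. The rule
  lookup holds by the assumptions on $\gamma$ and $M$, sort by (C3),
  and =type by (C4). For conv, the two types have the same value. The
  rules pi and appl are Lemma~\ref{lem:similar}(1) and (3). For
  lambda, the induction hypothesis gives
  $[t]\gamma[x \mapsto e] \in E_j(b\:e)$ for all $e \in E_i(a)$. Hence
  $E_k(P)$ is nonempty and contains $[\lambda x.t]\gamma$ by
  Lemma~\ref{lem:similar}(1) and (2).

  In the rules for $\equiv$, membership follows from the typing
  premises, so it remains to show equality. The equivalence and
  conversion rules and the congruence for $=$ are immediate. In the
  other congruences, the premises make the two pairs $(a,b)$ similar,
  and Lemma~\ref{lem:similar} applies. For beta, both $E_k(P)$ and
  $E_i(a)$ are nonempty. So (C9) applies, and its tags act as the
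  identity by the induction hypothesis. The rule eta is (C10). The
  rule irrel holds because $E_0(a) \subseteq \{\star\}$ by (C1). For
  reflect, the premise gives $\inh_0\,(\bx_o\,([s] = [t]))$, and (C4)
  gives $[s]\gamma = [t]\gamma$.

  Finally, consider eqn. By the induction hypothesis, the assignment
  $\delta(y) = [y\theta]\gamma$ satisfies $\Delta$. We apply
  Lemma~\ref{lem:similar}(1) repeatedly to the axiom
  $\inh_0\:[\dpi\Delta.\: l =_A r]$ and then use (C4). This gives
  $[l]\delta = [r]\delta$, that is,
  $[l\theta]\gamma = [r\theta]\gamma$. \qed
\end{proof}

We can now say precisely what the three judgments mean. Let $\gamma$
satisfy $\Gamma$. An assignment $\eta$ with
$\eta(x) \in M_{\sigma_x}$ \emph{matches} $\gamma$ if
$\up_{\sigma_x,A}\,\eta(x) = \gamma(x)$ for all $x\colon A$ in
$\Gamma$. Here and below, $\up$ and $\dn$ are evaluated under
$\gamma$.

\begin{lemma}
  \label{lem:adequate}
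  Let $\gamma$ satisfy $\Gamma$ and let $\eta$ match $\gamma$. For
  judgments derived in $\Gamma$:
  \begin{enumerate}
  \item if $t \lo_{\sigma,A} u$, then $\up_{\sigma,A}(u\eta) = [t]\gamma$;
  \item if $t \ex_{\sigma,A} u$, then $u\eta = \dn_{\sigma,A}([t]\gamma)$;
  \item if $A \fo \varphi$ and $A$ has level $i$, then
    $\varphi\eta = \inh_i\:([A]\gamma)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on the derivation, for all $\gamma$ and $\eta$. By
  Lemma~\ref{lem:valid}, the value of each source term lies in the set
  $E$ of its type. This settles (proof), (known) and (def). The rule
  (const) is an axiom of $\Enc(\Sig')$, (var) is the definition of
  matching, and (sort) is immediate. The rule (weak) follows from
  Lemma~\ref{lem:retract}. The rules (base), (box) and (unbox) follow
  from (C4), and (prop) holds since $\dn_{o,\Un_0}$ is $\inh_0$. In
  (tag) and (atom), let $a_1$ be the value of the loose translation of
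  $A$. Then $a_1^\circ = [A]\gamma$, and (C2) gives the claim. In
  (eq), the map $\dn_{\sigma,A}$ is injective on $E_i([A]\gamma)$ by
  Lemma~\ref{lem:retract}. So $u\eta = v\eta$ if and only if
  $[s]\gamma = [t]\gamma$, and we conclude by (C4).

  For the two application rules, let $e = [t]\gamma \in E_i(a)$ and
  $g = [s]\gamma \in E_k(P)$. We evaluate $\up_{\rho,B}$ and
  $\dn_{\rho,B}$ under $\gamma[x \mapsto e]$, which accounts for the
  substitution in $B[x/t]$. In (app$\ex$) we have $u\eta = \dn g$ and
  $\up(v\eta) = e$. The definition of $\dn_{\sigma\to\rho,\dpi}$ gives
  \[ (u\:v)\eta = \dn_{\rho,B}(\ap\:a\:b\:g\:e) = \dn_{\rho,B}([s \at t]\gamma). \]
  In (app$\lo$) we have $\up(u\eta) = g$ and $v\eta = \dn e$. The
  definition of $\up_{\sigma\to\rho,\dpi}$ and (C9) give
  \[ [s \at t]\gamma = \ap\:a\:b\:g\:e =
     \tg_j\:(b\:e)\:\bigl(\up_{\rho,B}((u\:v)\eta)\bigr). \]
  Since $E_j(b\:e)$ is nonempty, the tag can be removed by
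  Lemma~\ref{lem:retract}.

  For the rules that bind $x$, assume for the moment that $E_i(a)$ is
  nonempty. By Lemma~\ref{lem:retract}, $\up$ maps $M_{\sigma_x}$ onto
  $E_i(a)$. Moreover, $\eta[x \mapsto y]$ matches
  $\gamma[x \mapsto \up y]$ for every $y \in M_{\sigma_x}$, and
  $\eta[x \mapsto \dn e]$ matches $\gamma[x \mapsto e]$ for every
  $e \in E_i(a)$. In (all), it follows that $\forall x.\psi$ holds if
  and only if all $E_j(b\:e)$ are nonempty, and
  Lemma~\ref{lem:similar}(1) applies. In (abs$\lo$), the function
  under $\lam$ in $\up((\lambda x.u)\eta)$ sends each $e \in E_i(a)$
  to $[t]\gamma[x \mapsto e]$, and Lemma~\ref{lem:similar}(2) applies.
  In (abs$\ex$), let $e = \up y$. At the argument $y$, the translation
  has the value $\dn_{\rho,B}([t]\gamma[x \mapsto e])$. By (C9), so
  does $\dn([\lambda x.t]\gamma)$. If instead $E_i(a)$ is empty, then
  both sides are true in (all), both sides are the constant function
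  with the default value in (abs$\ex$), and the hypothesis of
  Lemma~\ref{lem:similar}(2) is vacuous in (abs$\lo$).

  It remains to treat (pi), (lam) and (ap). Let $(a_1,b_1)$ be the
  values under $\eta$ of the first two arguments in the conclusion.
  Since $\sigma_x = \iota$, the assignment $\eta[x \mapsto e]$ matches
  $\gamma[x \mapsto e]$ for $e \in E_i(a)$. So the induction
  hypotheses for $\mathcal{G}$ say that $(a_1,b_1)$ is similar to
  $(a,b)$. The hypotheses for the remaining premises are the
  assumptions of Lemma~\ref{lem:similar}(2) and (3), respectively.
  That lemma gives the three conclusions. \qed
\end{proof}

\begin{lemma}
  \label{lem:axenc}
  Every model of $\Enc(\Sig)$ satisfies $\Ax(\Sig)$. Every model of
  $\Ax(\Sig)$ can be expanded, by values for the constants $c^\flat$,
  to a model of $\Enc(\Sig)$.
\end{lemma}

\begin{proof}
  Consider an item of $\Sig$ with predecessors $\Sig'$, and a model of
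  $\Enc(\Sig')$. If the item is an equation, its axioms in the two
  sets are equivalent by Lemma~\ref{lem:adequate}(3).

  Let it be a declaration $c :_i C$, with $\varphi$ and $u$ as in
  Definition~\ref{def:ax}, and put $E = E_i([C])$. By
  Lemma~\ref{lem:adequate}(3), $\varphi$ holds if and only if $E$ is
  nonempty. In that case $\up\hat{c} \in E$, and the assignment
  $x \mapsto \hat{c}$ matches $x \mapsto \up\hat{c}$. By
  Lemma~\ref{lem:adequate}(2), $u[x/\hat{c}]$ then has the value
  $\dn(\up\hat{c})$. Thus the two axioms for $c$ in $\Ax(\Sig)$ say
  \[ E \neq \emptyset \quad\text{and}\quad \hat{c} = \dn(\up\hat{c}), \]
  while those in $\Enc(\Sig)$ say $c^\flat \in E$ and
  $\hat{c} = \dn c^\flat$. The latter imply the former by
  Lemma~\ref{lem:retract}. The former imply the latter if we put
  $c^\flat = \up\hat{c}$. Both claims follow by induction along
  $\Sig$. \qed
\end{proof}

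\subsection{Soundness and Completeness}

For soundness, we interpret HOL in the type theory. Let $\Sig$ be
classical and fix a level $N$. We argue inside the type theory, so an
equation below means that the corresponding proposition is provable.
Equality reflection is not used. Put
\[ Q_i = \dpi A\colon\Un_i.\: A \to \Un_0, \qquad
   V = Q_1 \to \dots \to Q_N \to \Un_0, \qquad
   \star = \lambda q_1 \dots q_N.\,\bot. \]
For $A\colon\Un_i$ with $i \leq N$, define $\inj_A\colon A \to V$ by
$\inj_A\,t = \lambda q_1 \dots q_N.\: q_i\:A\:t$ if $i \geq 1$ and by
$\inj_A\,t = \star$ if $i = 0$.

Each $\inj_A$ is injective. For $i = 0$, this is proof irrelevance.
For $i \geq 1$, assume $\inj_A\,s = \inj_A\,t$. Take for $q_i\:A'\:y$
the proposition that transporting $y$ along any proof of $A' = A$
yields $s$, and choose the other arguments arbitrarily. By proof
irrelevance, transport along any proof of $A = A$ is the identity. So
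$q_i\:A\:s$ holds. Hence $q_i\:A\:t$ holds, which means $t = s$.

By choice, $\inj_A$ has a left inverse $\out_A\colon V \to A$ whenever
$A$ is nonempty. Let $\ret_A\,w$ be $\inj_A(\out_A\,w)$ if $A$ is
nonempty and $\star$ otherwise. For $i < N$, let
$\ty_i\colon V \to \Un_i$ be $\out_{\Un_i}$. Given $A\colon\Un_i$ and
$B\colon A \to \Un_j$ with product $\dpi$, define elements of $V$ by
\begin{align*}
  \mathit{Pi}\:A\:B &= \inj_{\Un_k}\,\dpi \\
  \mathit{Lam}\:A\:B\:f &= \inj_{\dpi}(\lambda y.\:\out_{B\,y}(f\,(\inj_A\,y)))
    && \text{if $\dpi$ is nonempty} \\
  \mathit{Ap}\:A\:B\:g\:w &= \inj_{B\,y}(\out_{\dpi}\,g\:y) \text{ for } y = \out_A\,w
    && \text{if $\dpi$ and $A$ are nonempty}
\end{align*}
with the value $\star$ in the remaining cases. If $G$ is one of these
three operations and $b\colon V \to V$, put
$G_b(A) = G\:A\:(\lambda y.\:\ty_j(b\,(\inj_A\,y)))$.

We interpret $\iota$ as $V$, the type $o$ as $\Un_0$, and every other
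simple base type as itself. The logical symbols are interpreted by
their counterparts. All interpreted types are nonempty, so they have
total choice operators. As $\Sig$ is classical, the interpretation
turns HOL proofs into proofs of the type theory. The constants whose
levels are at most $N-2$ are interpreted as follows:
\begin{align*}
  \cu_i &\mapsto \inj_{\Un_{i+1}}\Un_i &
  \inh_i\:a &\mapsto \Ne\,(\ty_i\,a) &
  \cpi\:a\:b &\mapsto \mathit{Pi}_b(\ty_i\,a) \\
  c^\flat &\mapsto \inj_C\,c &
  \tg_i\:a &\mapsto \ret_{\ty_i\,a} &
  \lam\:a\:b &\mapsto \mathit{Lam}_b(\ty_i\,a) \\
  \bx_\kappa &\mapsto \inj_\kappa &
  \ubx_\kappa &\mapsto \out_\kappa &
  \ap\:a\:b &\mapsto \mathit{Ap}_b(\ty_i\,a)
\end{align*}
The two readings of $\inh_0 = \ubx_o$ are equal by extensionality.
Finally, $\hat{c}$ is interpreted like the term
$\dn_{\sigma_c,C}\,c^\flat$. In particular, $\hat\kappa$ becomes
$\inj_{\Un_i}\kappa$.

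We say that $(a,b)$ \emph{codes} $(A,B)$ if $\ty_i\,a = A$ and
$\ty_j(b\,(\inj_A\,y)) = B\:y$ for all $y\colon A$. Every pair $(a,b)$
codes some $(A,B)$. If it does, then
\begin{equation}
  \cpi\:a\:b = \mathit{Pi}\:A\:B, \qquad
  \lam\:a\:b = \mathit{Lam}\:A\:B, \qquad
  \ap\:a\:b = \mathit{Ap}\:A\:B. \tag{$*$}
\end{equation}
Indeed, the type of $G_b(A)$ does not depend on $A$. So
$G_b(\ty_i\,a) = G_b(A)$ by congruence, and $G_b(A) = G\:A\:B$ by
functional extensionality. This is why the argument also works in the
intensional theory.

\begin{lemma}
  \label{lem:core}
  The interpretation of every core axiom whose levels are at most
  $N-2$ is provable.
\end{lemma}

\begin{proof}
  Axioms (C1), (C3) and (C4) follow from
  $\out_A(\inj_A\,y) = y$ and the definition of $\inj_A$ for
  propositions. We have $a^\circ = \inj_{\Un_i}(\ty_i\,a)$ and hence
  $\ty_i\,a^\circ = \ty_i\,a$, which gives (C2).

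  For the other axioms, let $(a,b)$ code $(A,B)$, and let $\dpi$ be
  the product of this family. Then $(a^\circ,b^\circ)$ codes $(A,B)$
  as well. By ($*$) we have $P = \inj_{\Un_k}\dpi$, which gives (C6),
  $\inh_k\:P = \Ne\:\dpi$ and $\tg_k\:P = \ret_{\dpi}$. If $A$ is
  nonempty, then $x' = \inj_A\,y$ for $y = \out_A\,x$, and every
  $y\colon A$ arises in this way. In this case
  $\inh_j\,(b\:x') = \Ne\,(B\:y)$ and $\tg_j\,(b\:x') = \ret_{B\,y}$.

  So (C5) says that a product is nonempty if and only if all its
  factors are, which holds by choice. If $\dpi$ is empty, both sides
  of (C7) and of (C10) are $\star$. Let $\dpi$ be nonempty. Then (C7)
  holds because $\out_{B\,y}$ takes the same value on
  $f^\circ(\inj_A\,y)$ and on $f(\inj_A\,y)$ for all $y\colon A$. Both
  sides of (C10) equal $\inj_{\dpi}(\out_{\dpi}\,g)$ by functional
  extensionality. If $A$ is nonempty too, both sides of (C8) equal
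  $\inj_{B\,y}(\out_{\dpi}\,g\:y)$, and both sides of (C9) equal
  $\ret_{B\,y}(f\,(\inj_A\,y))$. \qed
\end{proof}

For a term $t$ in a context $\Gamma$, let $\tilde{t}$ be the
interpretation of $[t]$ with $\inj_A\,x$ substituted for each variable
$x\colon A$ of $\Gamma$.

\begin{lemma}
  \label{lem:roundtrip}
  If $\Gamma \vdash t :_i A$ has a derivation whose levels are at most
  $N-2$, then $\tilde{t} = \inj_A\,t$ is provable in $\Gamma$.
\end{lemma}

\begin{proof}
  We use induction on the derivation. The rules lookup and sort hold
  by definition. For conv, the terms $\inj_A\,t$ and $\inj_B\,t$ are
  definitionally equal. For =type, the induction hypothesis and the
  injectivity of $\inj_A$ make $\tilde{s} = \tilde{t}$ equivalent to
  $s =_A t$, and we apply propositional extensionality.

  In the rules pi, lambda and appl, the induction hypotheses for
  $\mathcal{F}$ say that the interpretations of $[A]$ and
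  $\lambda x.[B]$ code $(A,\lambda x.B)$. So we may use ($*$). This
  settles pi. For lambda, $\dpi$ is nonempty because of $\lambda x.t$.
  The value of $\mathit{Lam}$ is
  $\inj_{\dpi}(\lambda x.\,\out_B\,\tilde{t})$, which equals
  $\inj_{\dpi}(\lambda x.t)$ by the induction hypothesis and
  functional extensionality. For appl, $\dpi$ and $A$ are nonempty
  because of $s$ and $t$, and
  $\mathit{Ap}\:A\:(\lambda x.B)\:(\inj_{\dpi}\,s)\:(\inj_A\,t)$
  equals $\inj_{B[x/t]}(s \at t)$. \qed
\end{proof}

\begin{theorem}[Soundness]
  \label{thm:sound}
  Let $\Sig$ be classical, $\vdash A \tp_i$ and $A \fo \varphi$. If
  $\varphi$ is provable from $\Ax(\Sig)$ in HOL, then
  $\vdash t :_i A$ for some term $t$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:axenc}, every model of $\Enc(\Sig)$ satisfies
  $\varphi$. By Lemma~\ref{lem:adequate}(3), it satisfies
  $\inh_i\:[A]$. Henkin's theorem gives a HOL proof of $\inh_i\:[A]$
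  from finitely many members of $\Enc(\Sig)$. Consider this proof, a
  derivation of $\vdash A \tp_i$, and derivations of
  $\vdash C \tp_m$ and $\vdash (\dpi\Delta.\: l = r) \tp_0$ for the
  items of $\Sig$ whose constants or axioms occur in the proof. Choose
  $N$ such that all levels in them are at most $N-2$.

  We check that the axioms of the proof have provable
  interpretations. For the core axioms, this is Lemma~\ref{lem:core}.
  For a declaration $c :_m C$, Lemma~\ref{lem:roundtrip} gives
  $\ty_m\,\tilde{C} = C$. So its first two axioms become $\Ne\:C$ and
  $\ret_C(\inj_C\,c) = \inj_C\,c$, which hold because of $c$. The
  third holds by the interpretation of $\hat{c}$. In the same way, the
  axiom for an equation becomes $\Ne\,(\dpi\Delta.\: l = r)$, which
  holds by eqn and reflexivity.

  Interpreting the HOL proof, we obtain a proof of
  $\Ne\,(\ty_i\,\tilde{A})$, and hence of $\Ne\:A$ by
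  Lemma~\ref{lem:roundtrip}. Choice provides a closed term of type
  $A$. \qed
\end{proof}

\begin{theorem}[Completeness]
  \label{thm:complete}
  Let $\vdash A \tp_i$ and $A \fo \varphi$. If $\vdash t :_i A$ for
  some term $t$, then $\varphi$ is provable from $\Ax(\Sig)$ in HOL.
\end{theorem}

\begin{proof}
  Expand a given model of $\Ax(\Sig)$ to a model of $\Enc(\Sig)$ by
  Lemma~\ref{lem:axenc}. There, $[t] \in E_i([A])$ by
  Lemma~\ref{lem:valid}, so $\varphi$ holds by
  Lemma~\ref{lem:adequate}(3). We conclude by Henkin's theorem. \qed
\end{proof}

\section{Consequences}
\label{sec:consequences}

\subsection{Proof Search}

The superposition calculus of Bentkamp et al.~\cite{BBTV23} and the
tableau calculus of Backes and Brown \cite{BB11} are sound and
refutationally complete for Henkin models with choice. As a HOL proof
uses finitely many axioms, Theorems~\ref{thm:sound}
and~\ref{thm:complete} give the following.

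\begin{corollary}
  Let $\Sig$ be classical, $\vdash A \tp_i$ and $A \fo \varphi$. For
  either of these calculi, $A$ is inhabited if and only if
  $\lnot\varphi$ together with some finite subset of $\Ax(\Sig)$ is
  refutable.
\end{corollary}

For an effectively given signature, running a prover fairly on growing
sets of axioms is therefore a complete procedure. The input must be
well-typed, but nothing is type checked afterwards. The prover may
compute unifiers and instances which correspond to no well-typed term,
and its refutation is still valid. Thus the undecidable type equality
which \cite{NBK24} identifies as an obstacle to unification need not
be addressed by unification at all. Whatever reasoning about indices
remains is ordinary equational reasoning.

The theorems also suit the way hammers work. Selecting any subset of
the axioms is sound. By Theorem~\ref{thm:complete}, so is adding
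translations of lemmas that have already been proved. Moreover, the
interpretation behind Theorem~\ref{thm:sound} reconstructs proofs.
Once the axioms and the translation of the goal have been justified,
the HOL proof is replayed one inference at a time.

\subsection{Equality Reflection}

Hofmann \cite{H96} proved that equality reflection is conservative
over intensional type theory with functional extensionality and
uniqueness of identity proofs. Syntactic translations were given in
\cite{O05,WST19}. In the classical case we obtain a short proof which
is uniform in the inductive types and computation rules.

\begin{corollary}
  Let $\Sig$ be a classical signature and $A$ a closed type, both of
  the intensional theory. If $A$ is inhabited in the extensional
  theory, then it is inhabited in the intensional theory.
\end{corollary}

\begin{proof}
  Let $o$ be the only simple base type. By Lemma~\ref{lem:exists}, we
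  can derive $\Ax(\Sig)$ and $A \fo \varphi$ in the intensional
  theory. The same derivations are valid in the extensional theory.
  Apply Theorem~\ref{thm:complete} to the extensional theory and
  Theorem~\ref{thm:sound} to the intensional one. \qed
\end{proof}

\section{Case Study: List Reversal without Guards}
\label{sec:case}

The problems of \cite{NBK24} concern the family
$\lst\colon\nat \to \Un_1$ of lists of a given length over a type
$\elem$. We work in the extensional theory, take $\nat$ and $\elem$ as
simple base types, omit hats, and write $\langle n\rangle x$ for
$\tg_1\:(\lst\:n)\:x$. Every $\lst\:n$ is inhabited, by induction on
$n$ and choice, so (known) removes the guards. The defining equations
of $\app$ and $\rev$ translate to
\begin{align*}
  \app\:\zro\:n\:\nil\:x &= \langle n\rangle x \\
  \app\:(\suc\:n)\:m\:(\cons\:n\:z\:x)\:y &= \cons\:(\plus\:n\:m)\:z\:(\app\:n\:m\:x\:y) \\
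  \rev\:\zro\:\nil &= \nil \\
  \rev\:(\suc\:n)\:(\cons\:n\:z\:x) &= \app\:n\:(\suc\:\zro)\:(\rev\:n\:x)\:(\cons\:\zro\:z\:\nil)
\end{align*}
with all variables universally quantified. These are unconditional
equations with a single tag among them. In comparison, the erasure of
\cite{NBK24} turns the second one into a PER atom below two guards.
The typing axiom of $\rev$ amounts to
$\rev\:n\:x = \langle n\rangle(\rev\:n\:(\langle n\rangle x))$. The
conjecture becomes
$\forall n\,x.\:\rev\:n\:(\rev\:n\:x) = \langle n\rangle x$, and list
induction becomes
\[ \forall p.\: p\:\zro\:\nil \limp
   \bigl(\forall n\,z\,x.\: p\:n\:(\langle n\rangle x) \limp p\:(\suc\:n)\:(\cons\:n\:z\:x)\bigr)
   \limp \forall n\,x.\: p\:n\:(\langle n\rangle x). \]
The two tags cannot simply be deleted. Without them, the instance
$p = \lambda n\,x.\: n = \zro \limp x = \nil$ would make every
individual equal to $\nil$, contradicting (C4).

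The same rules handle problems outside DHOL. For polymorphic lists,
the law that $\map$ commutes with reversal becomes
\[ \forall a\,b.\:(\inh_1\,a \limp \inh_1\,b) \limp \forall f\,x.\:
   \map\:a\:b\:f\:(\rev\:a\:x) = \rev\:b\:(\map\:a\:b\:f\:x). \]
Here $f$ has type $\iota \to \iota$, and the guard says that there is
a function from $a$ to $b$. Such guards cannot be dropped in general,
since $\dpi x\colon A.\bot$ is provable for empty $A$ while
$\forall x.\bot$ is false. Large elimination requires boxing. A family
$T\colon\nat \to \Un_1$ with
$T\:(\suc\:n) \equiv (T\:n \to \Un_0)$ gives the equation
$T\:(\suc\:n) = \cpi\:(T\:n)\:(\lambda x.\,\cu_0)$.

\section{Conclusion}
\label{sec:conclusion}

We have shown that inhabitation in classical dependent type theory,
with universes and arbitrary computation rules, reduces exactly to
provability in HOL. The reduction keeps equality and needs no typing
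predicates, so existing HOL calculi become complete for the type
theory without modification.

The result has limits. It concerns provability in the theory with
universes, which is stronger than DHOL, and we do not claim
conservativity over DHOL itself. Our terms are annotated, and relating
annotated to unannotated syntax is a separate problem \cite{CS26}.
Choice is built into (C5), and the universes are not cumulative, so
the logic of Rocq is not covered as it stands. Finally, the
translation has not been implemented. Comparing it experimentally with
PERs, native rules and monomorphization is the natural next step.

\end{document}
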